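\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{payne}{Payne's Conjecture}
\newtheorem*{againspace}{Theorem~\ref{thm:space}}
\newtheorem*{againmirrors}{Theorem~\ref{thm:mirrors}}
\newtheorem*{againfree}{Theorem~\ref{thm:free}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Payne's inequality in higher dimensions]{Payne's inequality for symmetric domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
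Payne conjectured in 1955 that the $k$th buckling eigenvalue of a plane domain is at least its $(k+1)$st Dirichlet eigenvalue. Levitin and Polterovich recently proved this for odd $k$, leaving open the odd indices $k\geq 3$ in dimensions $d\geq 3$. This paper proves the inequality at every odd index for three classes of bounded open sets: subsets of $\R^3$ with an orientation-reversing symmetry, subsets of $\R^d$ with $d-2$ mutually orthogonal mirrors, and centrally symmetric subsets of $\R^d$. No regularity, convexity or connectedness is assumed, and equality is attained at every odd index.

The proofs show that a failure of the inequality makes the compression of any Euclidean Dirac operator to the low buckling modes invertible. Symmetry then restricts the number of those modes. The conjecture for arbitrary domains is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

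Let $\Omega$ be a non-empty bounded open subset of $\R^d$, where $d\geq 2$. The vibrations of a membrane fixed along $\partial\Omega$ are governed by the Dirichlet problem
\[
	-\Delta u=\lambda u \ \text{ in } \Omega, \qquad u=0 \ \text{ on } \partial\Omega,
\]
with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$. The critical loads of a clamped plate under compression are governed by the buckling problem
\[
	\Delta^2u=-\Lambda\,\Delta u \ \text{ in } \Omega, \qquad u=\partial_\nu u=0 \ \text{ on } \partial\Omega,
\]
with eigenvalues $\Lambda_1\leq\Lambda_2\leq\cdots$. The min--max principle gives $\lambda_k\leq\Lambda_k$. On a ball $\Lambda_1=\lambda_2$, so the most that can be true in general is a shift of the index by one.

\begin{payne}
For every $k\geq 1$,
\begin{equation}\label{eqn:payne}
	\lambda_{k+1}\leq\Lambda_k.
\end{equation}
\end{payne}

Payne \cite{Payne} posed the conjecture in the plane and treated $k=1$; a gap in his argument was closed by Friedlander \cite{Friedlander}. Kelliher \cite{Kelliher} proved the strict unshifted inequality $\lambda_k<\Lambda_k$ for plane domains. Levitin and Polterovich \cite{LP} have now established \eqref{eqn:payne} for every odd $k$ when $d=2$. Their proof depends on the Cauchy--Riemann operator, and they show that no operator $a\cdot\nabla$ with $a\in\C^d$ can play its role when $d\geq 3$. In those dimensions they obtain the case $k=1$ and leave the odd indices $k\geq 3$ open.

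This paper treats all of those indices on domains with symmetry. In three dimensions it is enough that the domain should not be chiral.

\begin{mytheorem}\label{thm:space}
If a bounded open set $\Omega\subset\R^3$ is preserved by an orientation-reversing isometry, then $\lambda_{k+1}\leq\Lambda_k$ for every odd $k$.
\end{mytheorem}

For instance, a single plane of symmetry suffices. Each further dimension can be paid for with one further mirror.

\begin{mytheorem}\label{thm:mirrors}
If a bounded open set $\Omega\subset\R^d$ is symmetric in each of $d-2$ mutually orthogonal hyperplanes, then $\lambda_{k+1}\leq\Lambda_k$ for every odd $k$.
\end{mytheorem}

When $d=2$ the hypothesis is empty, and this is the theorem of Levitin and Polterovich. Symmetries with an isolated fixed point lead to a condition of a different kind.

\begin{mytheorem}\label{thm:free}
Let $G$ be a finite group of isometries preserving a bounded open set $\Omega\subset\R^d$, and suppose that each non-identity element of $G$ has exactly one fixed point in $\R^d$. Then $\lambda_{k+1}\leq\Lambda_k$ for every $k$ which is not a multiple of $|G|$.
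\end{mytheorem}

Reflection through a point generates such a group of order two. A domain of revolution, meaning an open set preserved by all rotations about a line, is symmetric in every hyperplane containing that line. Thus Theorems~\ref{thm:mirrors} and~\ref{thm:free} give:

\begin{mycorollary}\label{cor:classes}
In every dimension, Payne's inequality holds at all odd indices on every bounded centrally symmetric open set and on every bounded domain of revolution.
\end{mycorollary}

These inequalities are sharp at each odd index. If $\Omega$ consists of $k$ congruent balls with disjoint closures, equally spaced along a line, then $\Omega$ is a centrally symmetric domain of revolution, and both $\Lambda_k$ and $\lambda_{k+1}$ equal the second Dirichlet eigenvalue of one ball.

Some even indices are covered as well. On a plane domain with $n$-fold rotational symmetry, Theorems~\ref{thm:mirrors} and~\ref{thm:free} leave only the common multiples of $2$ and $n$. For solids of revolution in $\R^3$, Theorem~\ref{thm:revolution} shows that \eqref{eqn:payne} holds as soon as one angular momentum occurs an odd number of times among the first $k$ buckling modes.

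The results fall short of the full conjecture in two ways: they need symmetry when $d\geq 3$, and they do not reach all even indices. Section~\ref{sub:chiral} shows that the symmetry hypothesis of Theorem~\ref{thm:space} is exactly what the method requires. As for even indices, the inequality fails at all of them on an interval \cite{BLPS}, and it fails at $k=2$ on thin flat cylinders \cite{BL}.

The starting point of the proofs is due to Levitin and Polterovich. They observed that the low buckling modes are negative for a shifted Dirichlet form, that differentiation is skew-symmetric for this form, and that parity can then be exploited. Here their scalar operator is replaced by a Dirac operator. This multiplies every dimension by the rank of a Clifford module, so their odd-dimensional skew-symmetric matrix is lost. The parity is recovered from the signature of the compressed operator, which vanishes in the presence of a suitable symmetry.

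\subsection*{Organizational scheme}
Section~\ref{sec:prelim} sets up the two eigenvalue problems and proves the invertibility statement on which everything else rests. Theorems~\ref{thm:space}, \ref{thm:mirrors} and~\ref{thm:free} are proved in Sections~\ref{sec:space}, \ref{sec:mirrors} and~\ref{sec:free}, respectively.

\section{Preliminaries}\label{sec:prelim}

All function spaces, tensor products and dimensions are over $\R$, and $\|\cdot\|$ denotes the $L^2$ norm on $\Omega$.

\subsection{The two eigenvalue problems}\label{sub:problems}
For an arbitrary bounded open set the eigenvalues are defined by
\begin{equation}\label{eqn:minmax}
	\lambda_k=\min_{\substack{L\subset H^1_0(\Omega)\\ \dim L=k}}\ \max_{0\neq u\in L}\frac{\|\nabla u\|^2}{\|u\|^2},
	\qquad
	\Lambda_k=\min_{\substack{L\subset H^2_0(\Omega)\\ \dim L=k}}\ \max_{0\neq u\in L}\frac{\|\Delta u\|^2}{\|\nabla u\|^2}.
\end{equation}
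The inclusions $H^2_0(\Omega)\subset H^1_0(\Omega)\subset L^2(\Omega)$ are compact, so both spectra are discrete, and each minimum is attained on the span of the first $k$ eigenfunctions.

For $0\neq u\in H^2_0(\Omega)$, integration by parts gives $\|\nabla u\|^2\leq\|\Delta u\|\,\|u\|$, that is,
\begin{equation}\label{eqn:quotients}
	\frac{\|\nabla u\|^2}{\|u\|^2}\leq\frac{\|\Delta u\|^2}{\|\nabla u\|^2}.
\end{equation}
In particular $\lambda_j\leq\Lambda_j$ for all $j$.

Given $t>0$, define a symmetric bilinear form on $H^1_0(\Omega)$ by
\[
	q(u,v):=\int_\Omega\left(\nabla u\cdot\nabla v-t\,uv\right).
\]

\begin{lemma}\label{lem:identities}
For $u,v\in H^2_0(\Omega)$ and $1\leq i,j\leq d$,
\begin{align}
	q(\partial_ju,v)&=-q(u,\partial_jv), \label{eqn:skew}\\
	q(\partial_iu,\partial_jv)&=q(\partial_ju,\partial_iv), \label{eqn:swap}\\
	\sum_{j=1}^d q(\partial_ju,\partial_ju)&=\|\Delta u\|^2-t\|\nabla u\|^2. \label{eqn:trace}
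\end{align}
\end{lemma}

\begin{proof}
Each $\partial_j$ maps $H^2_0(\Omega)$ continuously into $H^1_0(\Omega)$, so all terms are continuous in the $H^2$ norm and it suffices to take $u,v\in C_c^\infty(\Omega)$. Then $q(u,v)=-\int u\,(\Delta+t)v$, which gives \eqref{eqn:skew}. By \eqref{eqn:skew}, both sides of \eqref{eqn:swap} equal $-q(u,\partial_i\partial_jv)$, and the left side of \eqref{eqn:trace} equals
\[
	-q(\Delta u,u)=\int_\Omega\Delta u\,(\Delta+t)u=\|\Delta u\|^2-t\|\nabla u\|^2. \qedhere
\]
\end{proof}

\subsection{Exceptional indices}\label{sub:exceptional}
Call an index $k$ \emph{exceptional} for $\Omega$ if \eqref{eqn:payne} fails. Whenever $k$ is exceptional, fix a number $t$ with
\[
	\Lambda_k<t<\lambda_{k+1},
\]
use this $t$ in the definition of $q$, and let $E$ be the sum of the buckling eigenspaces with eigenvalue less than $t$. Since $\Lambda_{k+1}\geq\lambda_{k+1}>t$, the space $E$ has dimension exactly $k$. Moreover,
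\begin{equation}\label{eqn:negative}
	\|\Delta u\|^2-t\|\nabla u\|^2<0 \qquad\text{for } 0\neq u\in E.
\end{equation}
Let
\[
	F:=\{f\in H^1_0(\Omega): q(f,v)=0 \text{ for all } v\in E\}.
\]

\begin{lemma}\label{lem:splitting}
If $k$ is exceptional, then $H^1_0(\Omega)=E\oplus F$. The form $q$ is negative definite on $E$ and non-negative on $F$.
\end{lemma}

\begin{proof}
By \eqref{eqn:quotients} and \eqref{eqn:negative}, $q$ is negative definite on the finite-dimensional space $E$. This gives the direct sum. If some $f\in F$ had $q(f,f)<0$, then $q$ would be negative definite on the $(k+1)$-dimensional space $E\oplus\R f$. By \eqref{eqn:minmax} this would force $\lambda_{k+1}<t$, contrary to the choice of $t$.
\end{proof}

Give $E$ the inner product $-q$, and let $P:H^1_0(\Omega)\to E$ be the projection along $F$. For $\xi\in\R^d$ define
\[
	A(\xi):E\to E,\qquad A(\xi)u:=P(\xi\cdot\nabla u).
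\]
Since $q(A(\xi)u,v)=q(\xi\cdot\nabla u,v)$ for $u,v\in E$, identity \eqref{eqn:skew} says that $A(\xi)$ is skew-symmetric.

\subsection{The compressed Dirac operator}\label{sub:dirac}
A \emph{Clifford module} will mean a finite-dimensional inner product space $S$ with skew-symmetric operators $c(\xi)$, linear in $\xi\in\R^d$, such that $c(\xi)^2=-|\xi|^2$. (See \cite{ABS,LM} for background.) If $e_1,\dots,e_d$ is the standard basis, the operators $c_j:=c(e_j)$ are orthogonal and anticommute in pairs. The Dirac operator on $S$-valued functions is
\[
	D:=\sum_{j=1}^d c_j\,\partial_j.
\]
When $k$ is exceptional, its compression to $E\otimes S$ is
\begin{equation}\label{eqn:B}
	B:=(P\otimes 1)D=\sum_{j=1}^d A(e_j)\otimes c(e_j).
\end{equation}
The last sum is unchanged if $e_1,\dots,e_d$ is replaced by any other orthonormal basis.

\begin{proposition}\label{prop:invertible}
If $k$ is exceptional, then for every Clifford module $S$ the operator $B$ on $E\otimes S$ is symmetric and invertible.
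\end{proposition}

\begin{proof}
Each term of \eqref{eqn:B} is a tensor product of two skew-symmetric operators, and so is symmetric.

Extend $q$ to $S$-valued functions by summing over their components in an orthonormal basis of $S$. For $\psi\in E\otimes S$,
\[
	q(D\psi,D\psi)=-\sum_{i,j=1}^d q\bigl(\partial_i\psi,\ \partial_j(c_ic_j\psi)\bigr).
\]
By \eqref{eqn:swap} the two derivatives in each term may be exchanged. Since $c_ic_j=-c_jc_i$ for $i\neq j$, the terms with indices $(i,j)$ and $(j,i)$ cancel. The diagonal terms are evaluated by \eqref{eqn:trace}, giving
\[
	q(D\psi,D\psi)=\|\Delta\psi\|^2-t\|\nabla\psi\|^2.
\]
By \eqref{eqn:negative}, this is negative unless $\psi=0$.

If $B\psi=0$, then every component of $D\psi$ lies in $F$, so $q(D\psi,D\psi)\geq 0$ by Lemma~\ref{lem:splitting}. Hence $\psi=0$.
\end{proof}

\subsection{Symmetries}\label{sub:symmetries}
Every isometry preserving $\Omega$ fixes the centroid of $\Omega$. Place the centroid at the origin, so that the symmetries of $\Omega$ lie in $O(d)$.

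A symmetry $g$ acts on functions by $U_gu:=u\circ g^{-1}$. This action preserves $q$ and every buckling eigenspace. When $k$ is exceptional it therefore preserves $E$ and $F$, commutes with $P$, and is orthogonal on $E$. By the chain rule,
\begin{equation}\label{eqn:equivariance}
	U_g\,A(\xi)\,U_g^{-1}=A(g\xi).
\end{equation}

\section{Payne's inequality in three dimensions}\label{sec:space}

In three dimensions the quaternions form a Clifford module, and the compressed Dirac operator has a signature which changes sign under reflection. This section uses that signature to prove the first theorem.

\begin{againspace}
If a bounded open set $\Omega\subset\R^3$ is preserved by an orientation-reversing isometry, then $\lambda_{k+1}\leq\Lambda_k$ for every odd $k$.
\end{againspace}

\subsection{The signature of an exceptional index}\label{sub:signature}
Let $\Omega\subset\R^3$ be any bounded open set, and suppose that $k$ is exceptional. Identify $\R^3$ with the imaginary quaternions. Take $S=\HH$ and $c(\xi)=L_\xi$, where $L_a$ denotes left multiplication by $a$. By Proposition~\ref{prop:invertible},
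\[
	E\otimes\HH=X_+\oplus X_-,
\]
where $X_+$ and $X_-$ are the sums of the positive and of the negative eigenspaces of $B$.

Right multiplication by a quaternion commutes with $B$. Hence $X_+$ and $X_-$ are quaternionic vector spaces; this is the mechanism of Kramers degeneracy \cite{Kramers}. Write $\dim X_\pm=4k_\pm$. Then $k_++k_-=k$, so the \emph{signature} $\sigma:=k_+-k_-$ satisfies
\begin{equation}\label{eqn:parity}
	\sigma\equiv k \pmod 2.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:space}}
Suppose that $k$ is exceptional and that $g\in O(3)$ is a symmetry of $\Omega$ with $\det g=-1$. Then $-g$ is a rotation, so there is a unit quaternion $a$ with
\[
	a\,\xi\,a^{-1}=-g\xi \qquad\text{for all } \xi\in\R^3.
\]
Let $R:=U_g\otimes L_a$. By \eqref{eqn:equivariance},
\[
	RBR^{-1}=\sum_{j=1}^3A(ge_j)\otimes L_{ae_ja^{-1}}
	=-\sum_{j=1}^3A(ge_j)\otimes L_{ge_j}=-B,
\]
because $ge_1,ge_2,ge_3$ is an orthonormal basis. Thus $R$ carries $X_+$ onto $X_-$, and $\sigma=0$. By \eqref{eqn:parity}, $k$ is even. So no odd index is exceptional. \qed

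\subsection{Chiral domains}\label{sub:chiral}
The proof used only three properties of the operators $A(\xi)$: skew-symmetry, the invertibility of $B$, and \eqref{eqn:equivariance}. These properties do not force $k$ to be even for any group of rotations.

To see this, take $E=\R^3$ and $A(\xi)v=\xi\times v$, with $SO(3)$ acting in the standard way. Then \eqref{eqn:equivariance} holds, and
\[
	\sum_jA(e_j)^2=-2,\qquad [A(\xi),A(\eta)]=A(\xi\times\eta).
\]
For $S=\HH$ these relations give $B^2=2+B$, so $B$ is invertible. Every Clifford module for $\R^3$ is a sum of copies of $\HH$ with $c(\xi)=\pm L_\xi$, so the conclusion of Proposition~\ref{prop:invertible} holds in full although $\dim E=3$.

This is only a system of matrices, and it is not claimed to arise from a domain. It shows that removing the hypothesis from Theorem~\ref{thm:space} needs further information about the buckling modes.

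\section{Payne's inequality on domains with mirrors}\label{sec:mirrors}

In higher dimensions the quaternions are replaced by differential forms, and the compressed operator is restricted to the forms invariant under the symmetries. The outcome is the second theorem.

\begin{againmirrors}
If a bounded open set $\Omega\subset\R^d$ is symmetric in each of $d-2$ mutually orthogonal hyperplanes, then $\lambda_{k+1}\leq\Lambda_k$ for every odd $k$.
\end{againmirrors}

\subsection{Differential forms as a Clifford module}\label{sub:forms}
Let $\Cl(\R^d)$ be the Clifford algebra, with relations $\xi^2=-|\xi|^2$. Declare the monomials $e_{i_1}\cdots e_{i_p}$ with $i_1<\cdots<i_p$ to be orthonormal. Left multiplication by $e_j$ permutes them up to sign and has square $-1$, so it is skew-symmetric. Hence left multiplication makes $\Cl(\R^d)$ a Clifford module.

The group $O(d)$ acts on $\Cl(\R^d)$ by algebra automorphisms. As a representation, $\Cl(\R^d)$ is the exterior algebra $\ext^*\R^d$, and under this identification $D$ is the Hodge--de Rham operator, the sum of the exterior derivative and the co-differential \cite{LM}.

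Let $\varepsilon$ act by $+1$ in even degrees and by $-1$ in odd degrees. It commutes with $O(d)$ and anticommutes with every $c(\xi)$.

\subsection{Counting invariant forms}\label{sub:counting}
Write $Y^G$ for the space of vectors fixed by a group $G$ in a representation $Y$.

\begin{proposition}\label{prop:count}
Suppose that $k$ is exceptional. Let $G\subset O(d)$ be a group of symmetries of $\Omega$ which acts trivially on a subspace $V\subset\R^d$ of dimension $1$ or $2$, and let $W=V^\perp$. Then for every finite-dimensional orthogonal representation $\tau$ of $G$, the number
\[
	m:=\dim\left(E\otimes\tau\otimes\ext^*W\right)^G
\]
is even.
\end{proposition}

\begin{proof}
Take $S=\tau\otimes\Cl(\R^d)$, with $c(\xi)$ acting on the second factor, and let $G$ act on all three factors of $E\otimes S$. For $g\in G$, equation \eqref{eqn:equivariance} gives
\begin{equation}\label{eqn:commutes}
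	gBg^{-1}=\sum_jA(ge_j)\otimes c(ge_j)=B.
\end{equation}
Hence $B$ preserves $X:=(E\otimes S)^G$. By Proposition~\ref{prop:invertible} it is symmetric and invertible there, so $X=X_+\oplus X_-$ according to the signs of its eigenvalues.

Put $r=\dim V$. As a representation of $G$, the algebra $\Cl(\R^d)$ is $\ext^*W\otimes\ext^*V$, and $G$ acts trivially on the last factor. Therefore $\dim X=2^rm$. The operator $\varepsilon$ preserves $X$ and anticommutes with $B$, so it exchanges $X_+$ and $X_-$. Thus
\[
	\dim X_+=2^{r-1}m.
\]

Now consider right multiplication by the subalgebra $\Cl(V)$. It commutes with left multiplication, and hence with $B$. It also commutes with $G$, which acts by algebra automorphisms fixing $\Cl(V)$ pointwise. So $X_+$ is a right $\Cl(V)$-module. But $\Cl(V)$ is $\C$ when $r=1$ and $\HH$ when $r=2$, in either case a division algebra of dimension $2^r$. It follows that $2^r$ divides $2^{r-1}m$, so $m$ is even.
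\end{proof}

\subsection{The proof of Theorem~\ref{thm:mirrors}}
The mirrors pass through the centroid, so coordinates can be chosen in which they are the hyperplanes $x_j=0$ for $3\leq j\leq d$. The reflections in them generate a group $G\cong(\mathbb{Z}/2)^{d-2}$. It acts trivially on the span $V$ of $e_1$ and $e_2$, and $W$ is the span of $e_3,\dots,e_d$.

Every real representation of $G$ is a sum of characters $\chi_I$, indexed by the subsets $I\subset\{3,\dots,d\}$. Here $\chi_I$ is $-1$ on the $j$th reflection precisely when $j\in I$. The wedge product of the $e_j$ with $j\in I$ spans a copy of $\chi_I$, so $\ext^*W$ contains each character exactly once.

Suppose that $k$ is exceptional, and let $E_I\subset E$ be the subspace on which $G$ acts by $\chi_I$. The product $\chi_I\chi_J$ is trivial only for $I=J$, so
\[
	\dim\left(E\otimes\ext^*W\right)^G=\sum_I\dim E_I=k.
\]
Proposition~\ref{prop:count}, with $\tau$ the trivial representation, shows that $k$ is even. \qed

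\subsection{Solids of revolution}\label{sub:revolution}
Other choices of $\tau$ give finer information, some of which applies at even indices.

Let $\Omega\subset\R^3$ be invariant under all rotations about an axis $V$. It is then invariant under the whole group $G=O(2)$ fixing $V$ pointwise. For $\ell\geq 1$, let $\tau_\ell$ be the two-dimensional representation of $G$ spanned by $\cos\ell\theta$ and $\sin\ell\theta$, where $\theta$ is the angle about the axis.

If $\Lambda_k=\Lambda_{k+1}$, then \eqref{eqn:payne} follows from $\lambda_{k+1}\leq\Lambda_{k+1}$. Otherwise the first $k$ buckling eigenfunctions span a representation of $G$. The determinant character does not occur in it, because a function invariant under the rotations in $G$ is also invariant under the reflections. So it consists of $n_0$ trivial representations and $n_\ell$ copies of each $\tau_\ell$, with
\[
	k=n_0+2n_1+2n_2+\cdots.
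\]

\begin{theorem}\label{thm:revolution}
Let $\Omega\subset\R^3$ be a bounded domain of revolution with $\Lambda_k<\Lambda_{k+1}$. If at least one of the multiplicities $n_0,n_1,n_2,\dots$ is odd, then $\lambda_{k+1}\leq\Lambda_k$.
\end{theorem}

\begin{proof}
Suppose that $k$ is exceptional. Let $\tau_0$ be the sum of the trivial and determinant characters. The representations $\tau_\ell$ with $\ell\geq 1$ are absolutely irreducible, so $\dim(E\otimes\tau_\ell)^G=n_\ell$ for every $\ell\geq 0$. Since $\ext^*W=\tau_0\oplus\tau_1$,
\[
	\tau_\ell\otimes\ext^*W\cong\tau_{\ell-1}\oplus\tau_\ell\oplus\tau_\ell\oplus\tau_{\ell+1}
	\qquad\text{for } \ell\geq 1.
\]
By Proposition~\ref{prop:count}, $n_{\ell-1}+2n_\ell+n_{\ell+1}$ is even for all $\ell\geq 1$. Hence $n_{\ell-1}$ and $n_{\ell+1}$ have the same parity. As $n_\ell=0$ for large $\ell$, every $n_\ell$ is even, contrary to the hypothesis.
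\end{proof}

\section{Symmetries with an isolated fixed point}\label{sec:free}

The compressed Hodge--de Rham operator also identifies the even and odd forms as representations. Comparing their characters, as in the fixed point formula of Atiyah and Bott \cite{AB}, gives the remaining theorem.

\begin{againfree}
Let $G$ be a finite group of isometries preserving a bounded open set $\Omega\subset\R^d$, and suppose that each non-identity element of $G$ has exactly one fixed point in $\R^d$. Then $\lambda_{k+1}\leq\Lambda_k$ for every $k$ which is not a multiple of $|G|$.
\end{againfree}

\begin{proof}
Suppose that $k$ is exceptional, and take $S=\Cl(\R^d)$. The operator $B$ is invertible and anticommutes with $\varepsilon$, so it restricts to an isomorphism
\[
	E\otimes\ext^{\mathrm{even}}\R^d\longrightarrow E\otimes\ext^{\mathrm{odd}}\R^d.
\]
By the computation \eqref{eqn:commutes}, this isomorphism commutes with every $g\in G$. Subtracting the traces of $g$ on the two sides,
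\[
	0=\tr\left(U_g|_E\right)\sum_{p=0}^d(-1)^p\tr\left(\ext^pg\right)=\tr\left(U_g|_E\right)\det(1-g).
\]
If $g\neq 1$, then the origin is the only fixed point of $g$. Hence $\det(1-g)\neq 0$, and $\tr(U_g|_E)=0$. Averaging over the group now gives
\[
	\dim E^G=\frac{1}{|G|}\sum_{g\in G}\tr\left(U_g|_E\right)=\frac{k}{|G|}.
\]
The left side is an integer, so $|G|$ divides $k$.
\end{proof}

\end{document}
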